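\documentclass[10pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\Wi}{\mathcal W}
\newcommand{\St}{\mathcal S_E}
\newcommand{\e}{\mathrm e}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\title{Regularisation and separation for the Cahn--Hilliard equation\\ on a freely evolving elastic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Cahn--Hilliard equation with logarithmic potential on an unknown closed surface in $\R^3$, which moves by the gradient flow of the two-phase Canham--Helfrich energy. The bending moduli, the spontaneous curvature and the mobility depend on the concentration. The moduli are assumed monotone, with arbitrary contrast. For spheres with fixed area and volume, below the energy at which the Willmore functional can reach $8\pi$, we prove that solutions are global and smooth, stay uniformly away from the pure phases from any positive time on, and converge to a single equilibrium. For fixed area, any genus and any energy, the only obstruction to these conclusions is the formation of a Willmore bubble of constant composition. If the Gaussian modulus is strictly monotone, the bubble consists of the pure soft phase. In that case strict separation is equivalent to global regularity and convergence of the coupled system.
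\end{abstract}

\section{Introduction}

Caetano, Elliott, Grasselli and Poiatti \cite{CEGP} proved that, on a closed surface with prescribed smooth motion, solutions of the Cahn--Hilliard equation with logarithmic potential regularise and separate from the pure phases. Their motivation is phase separation on cell membranes, whose shape responds to the composition, and they single out the fully coupled problem as the next step. We treat that problem for the energy
\begin{equation}\label{energy}
\E(f,u)=\int_\Sigma\Big(W(u,A)+\frac\sigma2|\nabla u|^2+F(u)\Big),\qquad
W(u,A)=\frac{\kappa(u)}2\big(H-c(u)\big)^2+\kappa_G(u)K .
\end{equation}
Here $f\colon\Sigma\to\R^3$ is an immersion of a closed surface, with normal $\nu$, shape operator $A$, mean curvature $H$ and Gauss curvature $K$. The function $u$ is the concentration difference, and
\begin{equation}\label{pot}
F(s)=\frac\theta2\big((1+s)\ln(1+s)+(1-s)\ln(1-s)\big)-\frac{\theta_0}2s^2,\qquad \sigma,\theta,\theta_0>0 .
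\end{equation}
The gradient flow of $\E$, in $L^2$ for the shape and in $H^{-1}$ for the concentration, is
\begin{equation}\label{sys}
\begin{cases}
\dot f=V\nu,\qquad V=-G+(wu-\lambda)H-p,\\
\dot u+uHV=\dv\big(b(u)\nabla w\big),\\
w=-\sigma\Delta u+F'(u)+W_u(u,A).
\end{cases}
\end{equation}
The shape derivative $G$ of $\E$ is written out in \eqref{G}, and $b>0$ is the mobility. In the \emph{first model} the tension $\lambda(t)$ keeps the area fixed and $p=0$. In the \emph{second model}, which describes vesicles, the pressure $p(t)$ also keeps the enclosed volume fixed.

Our aim is to prove, for large data, that the surface remains smooth and that for each $\tau>0$ there is $\delta>0$ with
\begin{equation}\label{sep}
\|u(t)\|_{L^\infty}\le 1-\delta\qquad\text{for all }t\ge\tau .
\end{equation}
The structural hypothesis is that the membrane does not soften as $u$ increases (Assumption A below). There are two main results.
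\begin{itemize}
\item Let $\Sigma$ be a sphere, and let the energy be below the level $E_*$ at which the Willmore functional can reach $8\pi$. Then solutions of both models are global, satisfy \eqref{sep} and converge smoothly to an equilibrium (Theorem \ref{sphere}). The bounds depend on the initial datum only through its energy, and $E_*$ has an explicit lower bound.
\item For the first model, in any genus and at any energy, the same three conclusions hold unless a rescaling of the solution converges to a nonflat Willmore surface of constant composition (Theorem \ref{alt}). If $\kappa_G'<0$, this composition is $-1$. A singularity of the \emph{surface} can then occur only through a loss of separation.
\end{itemize}

The energy \eqref{energy} is the diffuse version of the J\"ulicher--Lipowsky model \cite{JL}. Flows of this kind have been used for computations, see \cite{ES,MMRH}. For smooth potentials, Garcke and Wilke \cite{GW} recently developed a well-posedness theory for a system of the form \eqref{sys} by writing it over a reference surface. Local theories are also available for a coupling of mean curvature flow with diffusion \cite{ABG} and for one-phase fluid membranes \cite{ALP}. The global results for two-phase membranes known to us assume that the motion is prescribed \cite{CEGP} or that the geometry is linearised about a sphere \cite{EH,CEGP2}.

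For a single phase, Kuwert and Sch\"atzle \cite{KS02,KS04} proved that the Willmore flow of spheres converges up to the energy $8\pi$, and this number is optimal \cite{Bl}. Constraints and a constant spontaneous curvature were added by Rupp \cite{Ru}, Schlierf \cite{Sc} and Rupp, Scharrer and Schlierf \cite{RSS}. Theorem \ref{sphere} is a two-phase counterpart of these results. We know of no earlier global regularity theorem for \eqref{sys} far from equilibrium, even for a polynomial potential.

The two theories cannot be applied one after the other. The estimates of \cite{CEGP} need bounds on the geometry. Conversely, the shape equation contains the singular tension $wu$, and the terms produced by $\kappa(u)$ and $\kappa_G(u)$ have the same scaling as the Willmore operator. We therefore estimate a single quantity, the total dissipation $D$. A blow-up argument at fixed time shows that, in the absence of bubbles, $|A|^4+|\nabla u|^4\lesssim D\ln D$ for large $D$. The logarithm comes from the tension. We then prove $\dot D\lesssim D^2\ln D$, in a computation where $F''$ appears only with a favourable sign. Since $D$ is integrable in time, this is just enough to bound it, as in the argument of Brezis and Gallou\"et \cite{BG}.

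Several ingredients are borrowed. Differentiating the dissipation, and deducing separation from Trudinger's inequality, are familiar for the Cahn--Hilliard equation \cite{MZ,GGM,CEGP,CGGG}. The mean of $w$ is estimated as in \cite{KNP}, and dilations are used to control multipliers as in \cite{Ru}. Bubbles are excluded by the inversion argument of \cite{KS04}, and convergence follows Simon's method \cite{Si83}. We do not treat membrane viscosity or inertia. Nor do we settle strict separation in three-dimensional domains, the other open problem mentioned in \cite{CEGP}.

Section \ref{s2} fixes the assumptions. Section \ref{s3} contains the main estimates and the result for the first model. Section \ref{s4} treats the volume constraint and the case of spheres. A logarithmic inequality is proved in Appendix \ref{appA}, and convergence to equilibrium in Appendix \ref{appB}.

\section{Surface geometry and energy: assumptions}\label{s2}

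Let $\Sigma$ be closed, connected and oriented. Integrals, norms and derivatives refer to the metric $g$ induced by $f$. We write $\|\cdot\|_q$ for the $L^q$ norm, $\|\cdot\|$ for the $L^2$ norm and $\bar\zeta$ for the mean of $\zeta$. A dot is the time derivative at a fixed point of $\Sigma$. Our conventions are
\[
A=d\nu,\qquad H=\operatorname{tr}A,\qquad A^\circ=A-\tfrac12HI,\qquad K=\tfrac14H^2-\tfrac12|A^\circ|^2,\qquad \Wi(f)=\tfrac14\int H^2 .
\]
We split $F'(s)=\beta(s)-\theta_0s$, where $\beta(s)=\frac\theta2\ln\frac{1+s}{1-s}$.

\medskip\noindent\textbf{Assumption A.} The functions $\kappa,\kappa_G,c,b$ are real analytic near $[-1,1]$. Moreover $b>0$, $\kappa_-:=\kappa(-1)>0$ and
\begin{equation}\label{mono}
\kappa_G'\le0\le2\kappa'+\kappa_G'\qquad\text{on }[-1,1].
\end{equation}

With $\alpha:=2\kappa+\kappa_G$, the quadratic part of $W$ is $\frac14\alpha H^2-\frac12\kappa_G|A^\circ|^2$, and \eqref{mono} says that it is nondecreasing in $u$. For example, $\kappa$ may be any positive nondecreasing analytic function and $\kappa_G=-r\kappa$ with $0\le r\le2$. No sign or size condition is imposed on $c$. Analyticity is used only in Appendix \ref{appB}.

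By the Gauss--Bonnet theorem we may normalise $\kappa_G(-1)=0$. Then $\kappa_G\le0$ and $\alpha\ge2\kappa_-$. For $0<k<2\kappa_-$, Young's and Jensen's inequalities give
\begin{equation}\label{coerc}
\E(f,u)\ge k\Wi(f)+\frac\sigma2\|\nabla u\|^2+|\Sigma|\,F_k^{**}(\bar u),\qquad
F_k:=F+\frac{\kappa c^2}2-\frac{\kappa^2c^2}{\alpha-k},
\end{equation}
where $^{**}$ denotes the convex envelope on $[-1,1]$.

Fix $a>0$ and $m\in(-1,1)$. A \emph{state} is a smooth pair $(f,u)$ with $|u|<1$, area $a$ and $\bar u=m$. Let $\St$ be the set of states with $\E\le E$. By \eqref{coerc}, Gauss--Bonnet and Simon's diameter and area bounds \cite[Section 1]{Si93}, these states satisfy
\begin{equation}\label{basic}
\|A\|+\|\nabla u\|+\operatorname{diam}f(\Sigma)\le C,\qquad |f^{-1}(B_\rho)|\le C\rho^2\quad\text{for all balls }B_\rho\subset\R^3 .
\end{equation}

We shall often work on surfaces with $|A|\le1$. There is then an absolute $r_0>0$ such that each $x\in\Sigma$ has a neighbourhood which is the graph of a function $h$ over the disc of radius $4r_0$ in the tangent plane, with $|\partial h|\le\frac1{10}$ and $|\partial^2h|\le2$ (see \cite{La,Br}). Let $U(x)$ be the part lying over the disc of radius $r_0$, and set
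\[
[\zeta]_q:=\sup_{x\in\Sigma}\|\zeta\|_{L^q(U(x))}.
\]
The surface has a cover by sets $U(x_j)$ with bounded overlap, and boundedly many of them cover any one chart. Summing local Sobolev inequalities, and using Bochner's formula, we obtain with absolute constants
\begin{equation}\label{sob}
\|\zeta\|_4^2\le C\|\zeta\|\,\|\zeta\|_{H^1},\qquad
\|\omega\zeta\|\le C[\omega]_4\|\zeta\|_{H^1},\qquad
\|\nabla^2\zeta\|^2\le\|\Delta\zeta\|^2+\|\nabla\zeta\|^2 .
\end{equation}

\noindent\textbf{Convention on constants.} Constants $C$ may depend on $\Sigma$, the coefficients, the values of the constraints and $E$. They never depend on the particular state or on time.

\section{The first model}\label{s3}

Here $p=0$. We nevertheless keep $p$ in all formulas, so that they can be used again in Section \ref{s4}.

\subsection{Derivation}

If $\dot f=V\nu$, the area element changes at the rate $HV$, and
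\begin{equation}\label{evol}
\dot g=2Vg(A\,\cdot,\cdot),\qquad \dot\nu=-\nabla V,\qquad \dot A=-\nabla^2V-VA^2,
\end{equation}
where $A$ and $\nabla^2V$ are regarded as endomorphisms. Let $\Psi$ be the integrand in \eqref{energy}, and put
\[
\phi=\kappa(u)(H-c(u)),\qquad M=\partial_AW=\phi I+\kappa_G(u)(HI-A).
\]
The derivative of $\E$ in the direction $(\varphi\nu,\psi)$ is
\begin{equation}\label{weak}
\int B(\varphi,\psi)=\int (G\varphi+w\psi),
\end{equation}
where
\begin{align}
B(\varphi,\psi)&=-M:(\nabla^2\varphi+\varphi A^2)+(\Psi H-\sigma A\nabla u\cdot\nabla u)\varphi+\sigma\nabla u\cdot\nabla\psi+(W_u+F'(u))\psi,\notag\\
G&=-\Delta\phi-(HI-A):\nabla^2\big(\kappa_G(u)\big)-M:A^2+\Psi H-\sigma A\nabla u\cdot\nabla u .\label{G}
\end{align}
We have used that $HI-A$ is divergence free, by the Codazzi equations.

The multiplier $\lambda$ is determined by $\int HV=0$, which is possible because $\int H^2\ge16\pi$. Thus $w$, $\lambda$, $V$ and the dissipation
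\[
D:=\int\big(V^2+b(u)|\nabla w|^2\big)
\]
are functions of the state. An \emph{equilibrium} is a state with $D=0$. Along \eqref{sys} the area and $\int u$ are conserved, and \eqref{weak} gives $\dot\E=-D$. A solution starting in $\St$ therefore stays there, and
\begin{equation}\label{diss}
\int_0^TD\,dt\le C .
\end{equation}

We shall use that $p=0$ only through the following property of states in $\St$:
\begin{equation}\label{N}
|\lambda|+|p|\le C\sup\Big\{\Big|\int(\lambda H+p)\,X(f)\cdot\nu\Big|\ :\ \|X\|_{C^2(\R^3;\R^3)}\le1\Big\}.
\end{equation}
To check it, take $X(y)=y-f(x_0)$, cut off outside a ball containing the surface. Then $\int HX\cdot\nu=2a$, and $\|X\|_{C^2}\le C$ by \eqref{basic}.

\subsection{Smooth solutions}

\begin{prop}\label{local}
Every state is the initial value of a unique maximal smooth solution of \eqref{sys} with $|u|<1$, defined on an interval $[0,T)$.
\end{prop}

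\begin{proof}
This is standard parabolic theory; compare \cite{GW}. Write the surface as $f_0+h\nu_0$. The pair $(h,u)$ solves a quasilinear fourth order system whose leading coefficients involve at most two derivatives. The equation for $h$ contains at most two derivatives of $u$. Hence the principal symbol is triangular, with diagonal entries $\kappa(u)|\zeta|_g^4$ and $\sigma b(u)|\zeta|_g^4$. It is normally elliptic, so the linear problem has maximal $L^q$ regularity.

After an integration by parts in $\int H\Delta\phi$, the multipliers depend smoothly on $(h,u)\in C^3$. The same is true of the other lower order terms near the initial datum. For $q>6$ the trace space $W^{4-4/q,q}$ embeds in $C^3$, so \cite[Theorem 5.1.1]{PS} yields a unique local solution. It is smooth by the usual bootstrap. The tangential velocity is removed by solving an ordinary differential equation on $\Sigma$. Conversely, any smooth solution is such a graph for a short time, which gives uniqueness.
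\end{proof}

\subsection{Regularisation and strict separation property}

A \emph{bubble} is a smooth proper immersion $\hat f\colon\hat\Sigma\to\R^3$ of a connected noncompact surface such that
\[
\Delta H+H|A^\circ|^2=0,\qquad 0<\int_{\hat\Sigma}|A|^2<\infty .
\]
We say that states $(f_k,u_k)$ \emph{form a bubble of composition} $s\in[-1,1]$ if there are $R_k\to\infty$ and $x_k\in\Sigma$ such that $R_k(f_k-f_k(x_k))$ converges to a bubble in $C^2_{\rm loc}$ and $u_k\to s$ in $C^1_{\rm loc}$. As usual, this is understood after composition with embeddings into $\Sigma$ of sets exhausting $\hat\Sigma$.

\begin{theorem}\label{alt}
Let Assumption A hold and let $(f,u)$ be a maximal solution of the first model, of any genus and energy. Exactly one of the following occurs.
\begin{itemize}
\item[\rm(I)] $T=\infty$, and:
\begin{itemize}
\item[\rm(i)] for all $\tau>0$ and $j\ge0$, $\ \|\nabla^jA(t)\|_\infty+\|\nabla^ju(t)\|_\infty\le C_{j,\tau}$ for $t\ge\tau$;
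\item[\rm(ii)] for all $\tau>0$ there is $\delta_\tau>0$ such that $\|u(t)\|_\infty\le1-\delta_\tau$ for $t\ge\tau$;
\item[\rm(iii)] $(f(t),u(t))$ converges in $C^\infty(\Sigma)$ to an equilibrium as $t\to\infty$.
\end{itemize}
Here $C_{j,\tau}$ and $\delta_\tau$ may depend on the solution.
\item[\rm(II)] For some $t_k\uparrow T$, the states $(f(t_k),u(t_k))$ form a bubble of some composition $s$.
\end{itemize}
If $\kappa_G'<0$ on $(-1,1]$, then $s=-1$ in case {\rm(II)}. Under this condition, {\rm(I)} holds if and only if $\inf_{\Sigma\times[0,T)}u>-1$.
\end{theorem}

\subsubsection{Estimates at the curvature scale}

To a state we attach the inverse lengths
\[
\Lambda=\max\{\|A\|_\infty,\|\nabla u\|_\infty\},\qquad
R_D=\e\big((1+D)\ln(\e+D)\big)^{1/4},\qquad R=\max\{\Lambda,R_D\},
\]
and the ratio $\varepsilon=R_D/R\le1$. Since $1\le\ln R_D\le\frac32\ln(\e+D)$ and $\ln R\le\varepsilon^{-1}\ln R_D$, we have
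\begin{equation}\label{L}
L:=\big((1+D)\ln R\big)^{1/2}\le\varepsilon R^2 .
\end{equation}

The \emph{rescaled state} is $(Rf,u)$. It satisfies $|A|\le1$ and $|\nabla u|\le1$, and it has the same values of $\|A\|$ and $\|\nabla u\|$. All identities above remain true for it after the substitutions
\begin{equation}\label{scal}
c\to R^{-1}c,\qquad (F,w,\lambda)\to R^{-2}(F,w,\lambda),\qquad (G,V,p)\to R^{-3}(G,V,p),\qquad D\to R^{-4}D,\qquad t\to R^4t .
\end{equation}
We write $\xi=R^{-2}\beta(u)$ for the rescaled singular term.

\begin{lem}\label{mult}
For every state in $\St$ and $2\le q<\infty$, the rescaled quantities satisfy
\begin{equation}\label{small}
\|V\|+\|\nabla w\|+[w]_q+|\lambda|+|p|+[G]_2\le C_q\,\varepsilon .
\end{equation}
\end{lem}

\begin{proof}
We use the original quantities until the last paragraph. Apply Lemma \ref{loglem} to the function $w$ on the surface $Rf$, whose area is $R^2a$. The Dirichlet integral is scale invariant, so
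\begin{equation}\label{osc}
[w-\bar w]_2+\|w-\bar w\|_1\le CL,
\end{equation}
where the first norm is taken on $Rf$ and the second on $f$.

As $|m|<1$, we have $|\beta(s)|\le C\beta(s)(s-m)+C$. Test the equation for $w$ with $u-m$. Since $|W_u|\le C(1+|A|^2)$, we obtain from \eqref{basic} and \eqref{osc}
\[
\|\beta(u)\|_1\le C\int(w-\bar w)(u-m)+C\le CL .
\]
Integrating the equation for $w$ now gives $|\bar w|\le CL$.

Let $X\in C^2(\R^3;\R^3)$ and $\delta_X\E=\frac d{ds}\E(f+sX(f),u)|_{s=0}$. Under this variation the metric changes by $O(|\partial X|)$ and the shape operator by $O(|\partial X||A|+|\partial^2X|)$. As $F$ is bounded, $|\delta_X\E|\le C\|X\|_{C^2}$. Invariance under reparametrisation gives
\[
\delta_X\E=\int\big(GX\cdot\nu-wX\cdot\nabla u\big).
\]
We insert $\lambda H+p=-V-G+wuH$ and integrate by parts:
\[
\int(\lambda H+p)X\cdot\nu=-\delta_X\E+\int\big(-VX\cdot\nu+uX\cdot\nabla w+wu\dv_\Sigma X\big).
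\]
Here $\dv_\Sigma X=\dv X^\top+HX\cdot\nu$ is the tangential trace of $\partial X$. The right-hand side is at most $CL\|X\|_{C^2}$, so $|\lambda|+|p|\le CL$ by \eqref{N}.

Finally we rescale, and use \eqref{L} and the Sobolev embedding in $U(x)$. The bound on $G$ follows from $G=-V+(wu-\lambda)H-p$.
\end{proof}

\begin{lem}\label{ell}
For every rescaled state of $\St$, every $x\in\Sigma$ and $2\le q<\infty$,
\begin{equation}\label{loc}
\|\xi\|_{L^q(U(x))}+\|u\|_{W^{2,q}(U(x))}+\|h\|_{W^{3,q}(U(x))}+\|h\|_{H^4(U(x))}\le C_q .
\end{equation}
\end{lem}

\begin{proof}
We have $-\sigma\Delta u+\xi=\hat w$, where $\hat w=w-W_u+R^{-2}\theta_0u$ satisfies $[\hat w]_q\le C_q$. Test with $\eta^q|\xi|^{q-2}\xi$, where $\eta\ge0$ is a cutoff function in the chart. Since $\beta'>0$ and $|\nabla u|\le1$,
\[
\|\eta\xi\|_q\le\|\eta\hat w\|_q+\sigma q\|\nabla\eta\|_q\le C_q .
\]
The metric is uniformly Lipschitz in the charts, so interior elliptic estimates bound $u$ in $W^{2,q}$.

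Now \eqref{G} and \eqref{small} give $[\Delta\phi]_2\le C$. As $\phi$ is bounded, it is bounded in $H^2(U(x))$, and so is $H=\phi/\kappa(u)+c(u)$. It remains to differentiate, once and then twice, the equation
\[
g^{ij}\partial_{ij}h=-H\sqrt{1+|\partial h|^2}
\]
and to apply the interior estimates again. All bounds are uniform in $x$, so nothing is lost by shrinking the charts at each step.
\end{proof}

The next estimate is the central one. Its constants do not depend on the distance of $u$ from $\pm1$.

\begin{prop}\label{Dineq}
Along every solution in $\St$,
\begin{equation}\label{Ddot}
\dot D+C^{-1}\big(\|V\|_{H^2}^2+\|\dot u\|_{H^1}^2\big)\le CR^4D .
\end{equation}
\end{prop}

\begin{proof}
Fix a time, and rescale the solution by the value of $R$ at that time. By \eqref{scal} and $R\ge1$, it suffices to prove \eqref{Ddot} for the rescaled solution without the factor $R^4$. Put
\[
z=\dot u,\qquad Y=|\nabla^2V|+|\nabla z|,\qquad Z=|V|+|\nabla V|+|z|,\qquad \omega=1+|w|+|\xi|+|\nabla A| .
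\]
By Lemmas \ref{mult} and \ref{ell}, we have $D+|\lambda|+|p|+[\omega]_4\le C$ at the chosen time.

\textbf{Step 1. An identity.} From \eqref{evol} and the equation for $u$,
\[
\tfrac12\dot D=\int\big(V\dot V-\dot w(z+uHV)\big)+\int\big(\tfrac12HV^3+\tfrac12b'(u)z|\nabla w|^2-b(u)VA^\circ\nabla w\cdot\nabla w\big).
\]
Differentiate \eqref{weak} in time with $\varphi,\psi$ fixed, and afterwards choose $(\varphi,\psi)=(V,z)$. This gives
\[
\int(\dot GV+\dot wz)=\int\dot B(V,z)+\int\big(B(V,z)-GV-wz\big)HV .
\]
Moreover
\[
\dot G=-\dot V+\dot wuH+wzH+(wu-\lambda)\dot H-\dot\lambda H-\dot p .
\]
The last two terms drop out when integrated against $V$, by the constraints. Adding the two identities, the terms with $\dot V$ and $\dot w$ cancel, and we are left with
\begin{equation}\label{ident}
\begin{split}
\tfrac12\dot D+\int\dot B(V,z)={}&\int(wu-\lambda)\dot HV+\int\big(GV+2wz-B(V,z)+\tfrac12V^2\big)HV\\
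&+\int\big(\tfrac12b'(u)z|\nabla w|^2-b(u)VA^\circ\nabla w\cdot\nabla w\big).
\end{split}
\end{equation}

\textbf{Step 2. Pointwise bounds.} Since $|A|,|\nabla u|\le1$, formula \eqref{evol} gives
\begin{gather*}
\dot A=-\nabla^2V+O(Z),\qquad \dot M=-\kappa\,\Delta V\,I-\kappa_G(\Delta V\,I-\nabla^2V)+O(Z),\qquad \partial_tW_u=O(Y+Z),\\
\dot\Psi=O(Y+\omega Z),\qquad B(V,z)=O(Y+\omega Z),\qquad G=O(|V|+\omega).
\end{gather*}
The time derivative of the connection is $O(|\nabla(VA)|)$. Hence, for fixed $\varphi$,
\[
\partial_t\nabla^2\varphi=O\big(|V||\nabla^2\varphi|+(|\nabla V|+\omega|V|)|\nabla\varphi|\big).
\]
Consequently, with $F$ the rescaled potential,
\[
\dot B(V,z)=\kappa(\Delta V)^2+\kappa_G\big((\Delta V)^2-|\nabla^2V|^2\big)+\sigma|\nabla z|^2+F''(u)z^2+O\big((Z+\omega|V|)(Y+Z)\big).
\]
We have $F''\ge-\theta_0$. Since $\kappa_G\le0$ and $|\nabla^2V|^2\ge\frac12(\Delta V)^2$, the first two terms add up to at least $\frac\alpha2(\Delta V)^2\ge\kappa_-(\Delta V)^2$. Using the last inequality in \eqref{sob}, we deduce from \eqref{ident} that
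\begin{equation}\label{pre}
\dot D+C^{-1}\|Y\|^2\le C\int\Big((Z+\omega|V|)(Y+Z)+|V|^3+Z|\nabla w|^2\Big).
\end{equation}

\textbf{Step 3. Absorption.} By \eqref{sob} and $D\le C$,
\[
\|\omega V\|\le C\|Z\|,\qquad \int|V|^3\le\|V\|\,\|V\|_4^2\le C\|Z\|^2 .
\]
The equation $b\Delta w=z+uHV-b'\nabla u\cdot\nabla w$ and \eqref{sob} give $\|\nabla w\|_{H^1}\le C(\|Z\|+\|\nabla w\|)$. Hence
\[
\int Z|\nabla w|^2\le C\|Z\|\,\|\nabla w\|\big(\|Z\|+\|\nabla w\|\big)\le C\big(\|Z\|^2+D\big).
\]
Finally, the identities
\[
\|\nabla V\|^2=-\int V\Delta V,\qquad \|z\|^2=-\int\big(b\nabla w\cdot\nabla z+uHVz\big)
\]
imply $\|Z\|^2\le\eta\|Y\|^2+C_\eta D$ for every $\eta>0$. Inserting these bounds in \eqref{pre} gives $\dot D+C^{-1}(\|Y\|^2+\|Z\|^2)\le CD$.
\end{proof}

\subsubsection{Blow-up at fixed time}

\begin{prop}\label{blow}
Let $(f_k,u_k)\in\St$ be states with $\Lambda/R_D\to\infty$. Then a subsequence forms a bubble of some composition $s$. If $\kappa_G'<0$ on $(-1,1]$, then $s=-1$.
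\end{prop}

\begin{proof}
\textbf{Step 1. Compactness.} For large $k$ we have $R_k=\Lambda_k\to\infty$ and $\varepsilon_k\to0$. Pass to the rescaled states. Choose $x_k$ where $\max\{|A|,|\nabla u|\}=1$, and translate its image to the origin.

By Lemma \ref{ell}, the graph charts form atlases in which the metrics are bounded in $C^{1,1/2}$ and the transition maps in $C^{2,1/2}$. By the Cheeger--Gromov theorem \cite[Chapter 11]{Pe}, a subsequence of the pointed surfaces converges to a complete connected surface $\hat\Sigma$. By the Arzel\`a--Ascoli theorem, the immersions converge in $C^2_{\rm loc}$ to an immersion $\hat f$, and $u_k\to\hat u$ in $C^1_{\rm loc}$.

The limit has $|A|\le1$, finite $\|A\|$ and $\|\nabla\hat u\|$, and the area growth in \eqref{basic}. At the base point, $\max\{|A|,|\nabla\hat u|\}=1$. Every chart has a definite area, so $\hat f$ is proper. If $\hat\Sigma$ were compact, its image would be all of $\Sigma$ and the areas $R_k^2a$ would be bounded. Hence $\hat\Sigma$ is noncompact.

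\textbf{Step 2. The composition is constant.} Let $\eta\ge0$ be Lipschitz with compact support in $\hat\Sigma$. Test the rescaled equation for $w$ with $\eta^2(1+u_k)$. The function $(1+s)F'(s)$ is bounded below, and it is multiplied by $R_k^{-2}$. Also $[w_k]_2\to0$ by \eqref{small}, and $c/R_k\to0$. In the limit we find
\[
\int_{\hat\Sigma}\eta^2\Big(\sigma|\nabla\hat u|^2+(1+\hat u)\big(\tfrac14\alpha'(\hat u)H^2-\tfrac12\kappa_G'(\hat u)|A^\circ|^2\big)\Big)\le4\sigma\int_{\hat\Sigma}\eta|\nabla\eta||\nabla\hat u| .
\]
Take $\eta=\min\{1,(2-|\hat f|/\rho)_+\}$. Then $\|\nabla\eta\|\le C$, so the right-hand side is at most $C\|\nabla\hat u\|_{L^2(|\hat f|\ge\rho)}$. This tends to zero as $\rho\to\infty$. By \eqref{mono}, every term on the left is nonnegative. Hence $\hat u$ is a constant $s$, and
\begin{equation}\label{pure}
(1+s)\,\kappa_G'(s)\,|A^\circ|^2\equiv0 .
\end{equation}
In particular $|A|=1$ at the base point.

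\textbf{Step 3. The limit is a Willmore surface.} In the charts, $h_k$ converges weakly in $H^4$ and strongly in $W^{3,4}$, while $u_k$ converges weakly in $H^2$ and strongly in $C^1$. The expression \eqref{G} is linear in $\partial^4h$ and $\partial^2u$, and at most quadratic in $\partial^3h$. We may therefore pass to the limit in it, and $[G_k]_2\to0$ by \eqref{small}. Since $(HI-A):A^2=HK$, the terms containing $\kappa_G(s)$ cancel, and we get
\[
\kappa(s)\big(\Delta H+H|A^\circ|^2\big)=0 .
\]
By elliptic regularity $\hat f$ is smooth, so it is a bubble.

If $s>-1$ and $\kappa_G'(s)<0$, then \eqref{pure} makes $\hat f$ totally umbilic. Being complete and noncompact, it would be a plane, which is impossible.
\end{proof}

\subsubsection{Proof of Theorem \ref{alt}}

\begin{prop}\label{cond}
Suppose that a maximal solution in $\St$ satisfies $\Lambda\le NR_D$ on $[0,T)$ for some $N\ge1$. Then {\rm(I)} holds, and $C_{j,\tau}$ and $\delta_\tau$ depend on the solution only through $E$ and $N$.
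\end{prop}

\begin{proof}
Let $0<\tau<\min\{1,T\}$. Constants may now depend on $N$ and $\tau$.

\textbf{Step 1. The dissipation is bounded.} Since $R\le NR_D$, inequality \eqref{Ddot} gives $\dot D\le C(1+D)\ln(\e+D)\,D$. Therefore
\[
\frac d{dt}\ln\ln(\e+D)\le CD .
\]
By \eqref{diss}, the right-hand side is integrable, and $D(t_0)\le C/\tau$ for some $t_0<\tau/2$. Hence $D$ is bounded on $[\tau/2,T)$. Using also \eqref{Ddot} and Lemma \ref{mult}, we get
\begin{equation}\label{unif}
\sup_{[\tau/2,T)}\big(D+R+|\lambda|+|p|+\|w\|_{H^1}\big)+\int_{\tau/2}^T\big(\|V\|_{H^2}^2+\|\dot u\|^2\big)\,dt\le C .
\end{equation}
As $R$ is bounded, the original surfaces have graph charts of uniform size in which \eqref{loc} holds.

\textbf{Step 2. Strict separation.} Test the equation for $w$ with $|\beta(u)|^{q-2}\beta(u)$, where $q\ge2$. Trudinger's inequality $\|w\|_q\le C\sqrt q\,\|w\|_{H^1}$ holds with a uniform constant, since it holds in each chart. Thus
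\[
\|\beta(u)\|_q\le\|w-W_u+\theta_0u\|_q\le C\sqrt q .
\]
Summing the exponential series, we find
\[
\int(1-|u|)^{-3}\le\int\e^{6|\beta(u)|/\theta}\le C .
\]
Let $d=1-\|u(t)\|_\infty$. Since $|\nabla u|\le C$, we have $1-|u|\le2d$ on a set of area at least $d^2/C$. It follows that $1/d\le C$ on $[\tau/2,T)$.

\textbf{Step 3. Higher derivatives.} By \eqref{unif}, $\|V\|_\infty$ is square integrable in time. For $t,s\ge\tau/2$ with $|t-s|\le1$, formula \eqref{evol} shows that $g(t)$ and $g(s)$ are uniformly equivalent, and that
\[
\|f(t)-f(s)\|_\infty+\|\nu(t)-\nu(s)\|+\|u(t)-u(s)\|\le C|t-s|^{1/2}.
\]
The functions $\nu$ and $u$ are uniformly Lipschitz in space. By interpolation, their increments are at most $C|t-s|^{1/4}$ in $L^\infty$.

Hence there are $r,\tau_0>0$ with the following property. For every $x\in\Sigma$ and $s\in[\tau,T)$, the surfaces near $x$ at the times $t\in[s-\tau_0,s]$ are graphs of functions $h(\cdot,t)$ over one fixed disc of radius $r$. In these coordinates $\partial h$ and $u$ are uniformly H\"older continuous in space and time. Moreover $h$ is bounded in $L^\infty_tW^{3,q}$ and $u$ in $L^\infty_tW^{2,q}$, for all $q<\infty$.

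We have $h_t=V\sqrt{1+|\partial h|^2}$ and $u_t=\dot u+h_t\,e_3\cdot\nabla u$. System \eqref{sys} thus takes the form
\begin{align*}
h_t+\kappa(u)g^{ij}g^{kl}\partial_{ijkl}h&=P_1(\partial^3h,\partial^2u,\lambda,p),\\
u_t+\sigma b(u)g^{ij}g^{kl}\partial_{ijkl}u+P_0\cdot\partial^3u&=P_2(\partial^4h,\partial^3h,\partial^2u,\lambda,p).
\end{align*}
Here $P_1$ and $P_2$ are polynomials. Their coefficients, and $P_0$, are smooth functions of $(\partial h,\partial^2h,u,\partial u)$. By Step 2, these arguments stay in a compact subset of the domain of smoothness.

Apply the interior $L^q$ estimate for scalar parabolic equations with H\"older leading coefficients \cite{So} to the first equation, and then to the second. It bounds $h_t,\partial^4h,u_t,\partial^4u$ in every $L^q$ on a smaller cylinder.

Now differentiate $j$ times in space, which does not affect $\lambda(t)$ and $p(t)$. Apart from the principal part, the first equation then involves at most $\partial^{j+3}h$ and $\partial^{j+2}u$. The second involves at most $\partial^{j+4}h$ and $\partial^{j+3}u$. Treating them in the same order, we bound by induction all spatial derivatives of $h,u,h_t,u_t$ in every $L^q$. The Sobolev embedding gives (i) on $[\tau,T)$.

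\textbf{Step 4. Conclusion.} All covariant derivatives of $V$, $\dot u$ and $\dot g$ are now bounded on $[\tau,T)$. If $T<\infty$, integration in time shows that $(f(t),u(t))$ converges smoothly as $t\uparrow T$. The limit is an immersion with $|u|\le1-\delta_\tau$, so it belongs to $\St$. Proposition \ref{local} then extends the solution, a contradiction. Thus $T=\infty$, and (i) and (ii) hold for every $\tau$. Property (iii) is proved in Appendix \ref{appB}.
\end{proof}

To prove Theorem \ref{alt}, let $E$ be the initial energy. If $\Lambda/R_D$ is bounded on $[0,T)$, Proposition \ref{cond} gives (I). Otherwise it tends to infinity along some $t_k\uparrow T$, and Proposition \ref{blow} gives (II). The cases exclude each other, because $\|A(t_k)\|_\infty\to\infty$ in (II). Finally, (I) implies $\inf u>-1$, whereas a bubble of composition $-1$ forces $\inf u=-1$. \qed

\section{The second model}\label{s4}

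\subsection{The volume constraint and the energy threshold}

Fix $v>0$ with $36\pi v^2<a^3$. For the second model, states are also required to satisfy $\frac13\int f\cdot\nu=v$. The multipliers are determined by
\[
\int HV=\int V=0,
\]
a linear system which is invertible when $H$ is not constant. For either model, define
\begin{equation}\label{Estar}
E_*:=\sup_{d>0}\ \inf\big\{\E(f,u):\ (f,u)\text{ is a state with }\Wi(f)\ge8\pi-d\big\}.
\end{equation}
If $E<E_*$, there is $d>0$ such that $\Wi\le8\pi-d$ on $\St$. By \eqref{coerc},
\begin{equation}\label{explicit}
E_*\ge\sup_{0<k<2\kappa_-}\big(8\pi k+aF_k^{**}(m)\big).
\end{equation}
For $c=0$ the right-hand side equals $16\pi\kappa_-+aF^{**}(m)$.

We recall the Li--Yau inequality \cite{LY}, in the form given in \cite[Appendix]{KS04}. A compactly supported integral $2$-varifold with square integrable mean curvature has density at most $\Wi/4\pi$ at every point. In particular, surfaces in $\St$ are embedded when $E<E_*$.

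\begin{lem}\label{nondeg}
In the second model, let $E<E_*$. Then \eqref{N} holds for all states in $\St$ and all $(\lambda,p)\in\R^2$. In particular, $H$ is not constant.
\end{lem}

\begin{proof}
Otherwise there are surfaces $\partial\Omega_k$ in $\St$ and unit vectors $(\lambda_k,p_k)\to(\lambda,p)$ for which the supremum in \eqref{N} tends to zero. After translations they lie in a fixed ball. Along a subsequence, $\Omega_k\to\Omega$ in $L^1$ with $|\Omega|=v$. By Allard's compactness theorem, $\partial\Omega_k$ converges to an integral varifold $\mu$ of mass $a$ with $\Wi(\mu)<8\pi$. By the Li--Yau inequality, $\mu$ has multiplicity one.

White's theorem \cite[Theorem 1.2]{Wh} applies to limits of boundaries with bounded mass and first variation. It states that $\mu$ is the varifold of $\partial^*\Omega$ plus twice an integral varifold. The second summand must vanish. Thus $\Omega$ has perimeter $a$, and
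\[
\lambda\int_{\partial^*\Omega}\dv_{\partial^*\Omega}X+p\int_{\partial^*\Omega}X\cdot\nu_\Omega=0\qquad\text{for all smooth }X .
\]
The choice $X(y)=y$ gives $2a\lambda+3vp=0$, so $\lambda\ne0$. Hence $\Omega$ has constant distributional mean curvature.

By Delgadino and Maggi \cite[Theorem 1]{DM}, a set of finite volume and perimeter with this property is a finite union of disjoint balls of equal radius. Each ball contributes $4\pi$ to $\Wi(\mu)$, so there is only one. This contradicts $36\pi v^2<a^3$.
\end{proof}

Therefore all results of Section \ref{s3}, with the same proofs, hold for the second model when $E<E_*$.

\subsection{Regularisation and strict separation property}

\begin{theorem}\label{sphere}
Let Assumption A hold, let $\Sigma=\mathbb S^2$ and let $E<E_*$. In either model, every state with $\E\le E$ is the initial value of a unique smooth solution of \eqref{sys} on $[0,\infty)$. Moreover:
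\begin{itemize}
\item[\rm(i)] $\|\nabla^jA(t)\|_\infty+\|\nabla^ju(t)\|_\infty\le C(j,\tau,E)$ for all $j\ge0$ and $t\ge\tau>0$;
\item[\rm(ii)] $\|u(t)\|_\infty\le1-\delta(\tau,E)$ for all $t\ge\tau>0$, where $\delta(\tau,E)>0$;
\item[\rm(iii)] every $f(t)$ is an embedding, and $(f(t),u(t))$ converges in $C^\infty$ to an embedded equilibrium as $t\to\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
Let $c=0$ and let the moduli be constant. By \eqref{explicit}, the theorem applies whenever
\[
\Wi(f_0)+\frac1{2\kappa}\int\Big(\frac\sigma2|\nabla u_0|^2+F(u_0)-F^{**}(m)\Big)<8\pi .
\]
Spheres with $\Wi<8\pi$ exist for every admissible pair $(a,v)$, by \cite{Sy}. Every reduced volume is therefore covered, and the surfaces need not be close to round. The hypothesis is also compatible with any contrast of the moduli: for $c=0$ and $\Wi(f_0)<8\pi$, it holds for $(f_0,m)$ when $m$ is close to $-1$.
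\end{remark}

\begin{proof}
We show that $\Lambda/R_D$ is bounded on all of $\St$. The theorem then follows from Proposition \ref{cond} and the Li--Yau inequality.

If the ratio is unbounded, Proposition \ref{blow} gives rescaled spheres $\tilde f_k$, with $|A|\le1$ and $\Wi\le8\pi-d$, which converge locally to a bubble $\hat f$. Along a subsequence their area measures converge to a Radon measure. This measure gives mass at least $\rho^2/C$ to every small ball $B_\rho$ centred at an accumulation point of the surfaces. The accumulation points therefore form a Lebesgue null set. Choose $y_0$ outside it, and let $\mathcal I(y)=(y-y_0)/|y-y_0|^2$.

For large $k$, the spheres $\mathcal I\circ\tilde f_k$ lie in a fixed ball. By conformal invariance they have $\Wi\le8\pi-d$, and hence bounded area and bounded $\int|A|^2$. A subsequence converges to an integral varifold, whose density is everywhere less than $2$ by the Li--Yau inequality. Its weight dominates the area measure of the Willmore immersion $f^*=\mathcal I\circ\hat f$.

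It follows that $f^*$ is injective, has finite $\int|A|^2$, and has upper density less than $2$ at the origin. Since $\hat f$ is proper and $\hat\Sigma$ is noncompact, the closure of the image of $f^*$ is the compact set $S=f^*(\hat\Sigma)\cup\{0\}$.

We now use the removability theorem of Kuwert and Sch\"atzle \cite[Lemmas 4.1 and 4.2]{KS04}. It states that a compact Willmore surface in $\R^3$ with finite $\int|A|^2$ and a single singular point, of density less than $2$, is smooth at that point. So $S$ is a closed embedded Willmore surface with $\Wi(S)<8\pi$. It has genus zero, because every compact subset of $\hat\Sigma$ embeds in $\mathbb S^2$.

By Bryant \cite{Bry}, the energy of a Willmore sphere in $\R^3$ is a multiple of $4\pi$. Hence $\Wi(S)=4\pi$, and $S$ is a round sphere through the origin. Then $\hat f$ is a plane, a contradiction.
\end{proof}

Since the bounds depend only on the energy, separation is also instantaneous for concentrations in the energy class used in \cite{CEGP}. These may take the values $\pm1$.

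\begin{cor}
Let $f_0$ be a smooth sphere and let $u_0\in H^1$ satisfy $|u_0|\le1$. Assume the constraints of either model and $\E(f_0,u_0)<E_*$. Then there is a smooth solution on $(0,\infty)$ with properties {\rm(i)--(iii)} of Theorem \ref{sphere}. It attains the datum in the sense that
\[
\Big|\int\zeta(f(t))\,u(t)^i-\int\zeta(f_0)\,u_0^i\Big|\le C\|\zeta\|_{C^1(\R^3)}\sqrt t,\qquad i=0,1 .
\]
\end{cor}

\begin{proof}
The pairs $(f_0,u_0^k)$ with $u_0^k=m+(1-\frac1k)(\e^{\Delta/k}u_0-m)$ are states, and their energies converge to $\E(f_0,u_0)$. Along the corresponding solutions,
\[
\frac d{dt}\int\zeta(f)=\int V(\partial_\nu\zeta+\zeta H),\qquad
\frac d{dt}\int\zeta(f)u=\int\big(uV\partial_\nu\zeta-b\nabla w\cdot\nabla\zeta\big).
\]
Both are at most $C\|\zeta\|_{C^1}\sqrt D$ in modulus. With \eqref{diss} this gives the stated estimate, uniformly in $k$. Since $\int HV=0$, the first identity and \eqref{basic} also bound the speed of the barycentre by $C\sqrt D$.

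By (i) and \cite[Theorem 1.3]{Br}, after time independent reparametrisations a subsequence converges smoothly at $t=1$. By (i), (ii) and the equations, a further subsequence converges smoothly on compact subsets of $(0,\infty)$. The limit is the required solution.
\end{proof}

We do not claim uniqueness for such rough data.

\appendix

\section{A logarithmic inequality}\label{appA}

The exponent $\frac12$ below is what allows Step 1 of Proposition \ref{cond} to close. The surface may have thin necks, so no global Poincar\'e inequality is assumed.

\begin{lem}\label{loglem}
Let $f$ be an immersion of $\Sigma$ with $|A|\le1$, area $\mathsf a$ and $\Wi(f)\le W_0$. Then, for all smooth $w$,
\[
[w-\bar w]_2+\mathsf a^{-1}\|w-\bar w\|_1\le C(W_0)\sqrt{\ln(\e+\mathsf a)}\,\|\nabla w\| .
\]
\end{lem}

\begin{proof}
Normalise $\|\nabla w\|=1$. The mean $w_x$ of $w$ over $U(x)$ is continuous in $x$, so its range is an interval $[s_-,s_+]$. By Poincar\'e's inequality, $\|w-w_x\|_{L^2(U(x))}\le C$. By Chebyshev's inequality there are absolute $L_0,c_0>0$ such that
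\begin{equation}\label{cheb}
|\{|w-s|<L_0\}|\ge c_0\qquad\text{for all }s\in[s_-,s_+].
\end{equation}

Split $[s_-,s_+]$ into $n$ intervals of equal length $2\ell$. For one of them, with midpoint $s$, the integral of $H^2$ over $\{|w-s|<\ell\}$ is at most $4W_0/n$. The Michael--Simon inequality \cite{MS} reads $\|\zeta\|\le C(\|\nabla\zeta\|_1+\|H\zeta\|_1)$. Choosing $n=n(W_0)$ large, we obtain $\|\zeta\|\le C\|\nabla\zeta\|_1$ for Lipschitz functions $\zeta$ vanishing outside $\{|w-s|<\ell\}$.

Let $y=(\ell-|w-s|)_+$ and $t_j=\inf\{t\ge0:|\{y>t\}|\le2^{-j}\mathsf a\}$. Then $t_0=0$ and
\[
|\{y>t_j\}|\le2^{-j}\mathsf a\le|\{y\ge t_j\}| .
\]
For $y_j=\min\{(y-t_j)_+,\,t_{j+1}-t_j\}$ we deduce
\[
(t_{j+1}-t_j)(2^{-j-1}\mathsf a)^{1/2}\le\|y_j\|\le C(2^{-j}\mathsf a)^{1/2}\|\nabla y_j\| .
\]
Since $\sum_j\|\nabla y_j\|^2\le1$, summation gives $t_J\le C\sqrt J$.

Take $J\le C\ln(\e+\mathsf a)$ with $2^{-J}\mathsf a<c_0$. Then \eqref{cheb} forces $\ell\le L_0+t_J$. Thus $s_+-s_-$, and with it $[w-s_-]_2$, is at most $C\sqrt{\ln(\e+\mathsf a)}$. Summing over a cover by at most $C\mathsf a$ sets $U(x_j)$, we get the same bound for $\mathsf a^{-1}\|w-s_-\|_1$, and hence for $|\bar w-s_-|$.
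\end{proof}

\section{Convergence to equilibrium}\label{appB}

We prove (iii) in Proposition \ref{cond}, knowing (i) and (ii). Choose $t_k\to\infty$ with $D(t_k)\to0$. By \cite[Theorem 1.3]{Br}, after translations and reparametrisations a subsequence of these states converges smoothly to an equilibrium $(f_\infty,u_\infty)\in\St$. The energy decreases to $\E_\infty=\E(f_\infty,u_\infty)$. We may assume $\E>\E_\infty$ at all times, since otherwise the solution is eventually stationary.

\textbf{Step 1. A gradient inequality.} We use the following case of \cite[Theorem 2]{FM}. Let $\mathcal X$ be a Banach space, densely and continuously embedded in a Hilbert space $\mathcal H$. Let $\mathcal L$ have an analytic gradient $\mathcal M$, from an open subset of $\mathcal X$ to $\mathcal H$. Suppose that $\mathcal M(x_\infty)=0$ and that $\mathcal M'(x_\infty)$ is Fredholm of index zero. Then there is $\gamma\in[\frac12,1)$ such that $|\mathcal L(x)-\mathcal L(x_\infty)|^\gamma\le C\|\mathcal M(x)\|_{\mathcal H}$ near $x_\infty$.

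Take $\mathcal X=H^4\times H^2\times\R^3$ and $\mathcal H=L^2\times L^2\times\R^3$, with the metric of $f_\infty$. For $f=f_\infty+h\nu_\infty$ set
\[
\mathcal L(h,u,\lambda,p,\mu)=\E(f,u)+\lambda\big(|\Sigma|-a\big)+p\Big(\tfrac13\int f\cdot\nu-v\Big)-\mu\Big(\int u-ma\Big).
\]
In the first model the variable $p$ is omitted. Let $J$ be the ratio of the area elements of $f$ and $f_\infty$. The first two components of $\mathcal M$ are
\[
J\Big(\big(G+(\lambda-\mu u)H+p\big)\,\nu\cdot\nu_\infty-(w-\mu)\,\nu_\infty\cdot\nabla u\Big),\qquad J(w-\mu),
\]
and the others are the residuals of the constraints. Thus $\mathcal M$ vanishes at the point $x_\infty$ given by the equilibrium, its multipliers and its constant chemical potential.

The space $H^2$ is a Banach algebra on which analytic functions act analytically, and $\|u_\infty\|_\infty<1$. So $g$, $\nu$, $A$, $\phi$ and all the functions of $u$ above depend analytically on $(h,u)$, with values in $H^2$. The remaining operations are bounded multilinear maps into $L^2$. Hence $\mathcal M$ is analytic.

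Up to compact operators, $\mathcal M'(x_\infty)$ acts on $H^4\times H^2$ as
\[
(\varphi,\psi)\mapsto\big(\kappa(u_\infty)\Delta^2\varphi+P\psi,\ -\sigma\Delta\psi\big),
\]
with $P$ of second order. This operator is triangular, and its diagonal entries are Fredholm of index zero. So the theorem applies.

Consider now a state with $\|(h,u-u_\infty)\|_{C^4}<\eta$, where $\eta$ is small. Evaluate $\mathcal M$ at its own multipliers $\lambda,p$ and at $\mu=\bar w$. These are close to their values at $x_\infty$. Then $\mathcal L=\E$ and
\[
G+(\lambda-\bar wu)H+p=-V+(w-\bar w)uH .
\]
By Poincar\'e's inequality we obtain
\begin{equation}\label{LS}
|\E-\E_\infty|^\gamma\le C\sqrt D .
\end{equation}

\textbf{Step 2. Convergence.} For large $k$, let $[t_k,t')$ be the maximal interval on which the translated solution is, up to reparametrisation, such a graph with $\|(h,u-u_\infty)\|_{C^4}<\eta$. On it, $h_t\,\nu\cdot\nu_\infty=V$ and $u_t=\dot u+h_t\,\nu_\infty\cdot\nabla u$. By \eqref{LS} and $\dot\E=-D$,
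\[
\|h_t\|+\|u_t\|_{H^{-1}}\le C\sqrt D\le-C\frac d{dt}(\E-\E_\infty)^{1-\gamma}.
\]
So $(h,u-u_\infty)$ stays arbitrarily small in $L^2\times H^{-1}$ if $k$ is large. By (i) it is bounded in every $C^j$. Interpolation shows that its $C^4$ norm stays below $\eta/2$, and hence $t'=\infty$.

Thus \eqref{LS} holds for all large times. It gives $\E-\E_\infty\le C/t$ and $\int_t^\infty\sqrt D\le Ct^{\gamma-1}$. By H\"older's inequality on dyadic intervals, $D^{(1-\iota)/2}$ is integrable on $(1,\infty)$ for some $\iota>0$. Interpolating once more with (i) and (ii),
\[
\|\nabla^jV\|_\infty+\|\nabla^{j+1}w\|_\infty\le C_jD^{(1-\iota)/2}\qquad\text{for all }j\ge0 .
\]
All derivatives of $\dot f$, $\dot g$ and $\dot u$ are therefore integrable in time in the supremum norm. Hence $(f(t),u(t))$ itself converges in $C^\infty$, and the limit is an equilibrium. \qed

\end{document}
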